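\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}{Claim}[section]

\begin{document}

\title{2-factors with a prescribed number of cycles under the Chv\'atal--Erd\H{o}s condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph satisfies the Chv\'atal--Erd\H{o}s condition if its independence number does not exceed its connectivity.
Chen, Gould, Kawarabayashi, Ota, Saito and Schiermeyer proved that such a graph has a 2-factor with exactly $k$ cycles once its order is exponentially large in its independence number.
It has been asked whether a bound on the order depending only on $k$ is enough.
We answer this question affirmatively with a bound polynomial in $k$, and observe that no linear bound works.
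\end{abstract}

\section{Introduction}\label{sec:intro}

We work with finite simple graphs and follow \cite{Diestel} for standard terms.
The minimum degree, independence number and connectivity of a graph $G$ are written $\delta(G)$, $\alpha(G)$ and $\kappa(G)$.
For a subgraph $H$, we write $|H|$ for its order and $N_G(H)$ for the set of vertices outside $H$ that have a neighbor in $H$.
A \emph{2-factor} of $G$ is a collection of disjoint cycles covering $V(G)$.
Thus a hamiltonian cycle is a 2-factor with one cycle.

\begin{thm}[\cite{CE}]\label{thm:CE}
Every graph $G$ of order at least three with $\alpha(G)\le\kappa(G)$ is hamiltonian.
\end{thm}

A sufficient condition for hamiltonicity often yields 2-factors with any prescribed number $k$ of cycles.
For example, Ore's condition does so for graphs of order at least $4k$ \cite{BCFGL}.
For the condition of Theorem~\ref{thm:CE}, the following results are known, where $R(p,q)$ denotes the Ramsey number.

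\begin{thm}[\cite{KY}]
Every $4$-connected graph $G$ of order at least six with $\alpha(G)\le\kappa(G)$ has a 2-factor with exactly two cycles.
\end{thm}

\begin{thm}[\cite{CGKOSS}]\label{thm:Chen}
Let $G$ be a $2$-connected graph with $a=\alpha(G)\le\kappa(G)$.
If $|G|\ge k\cdot R(a+4,a+1)$, then $G$ has a 2-factor with exactly $k$ cycles.
\end{thm}

The next problem comes from these two papers; see also the survey \cite{CY}.
To our knowledge, it has been open for every $k\ge3$.

\begin{prob}\label{prob:main}
Is there a function $f$ such that every graph $G$ of order at least $f(k)$ with $\alpha(G)\le\kappa(G)$ has a 2-factor with exactly $k$ cycles?
\end{prob}

For graphs of order $n$, Theorem~\ref{thm:Chen} applies only when $\alpha(G)=O(\log n)$.
At the other extreme, Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{BJPS} proved that, for fixed $k$ and $\varepsilon>0$, every large hamiltonian graph with $\delta(G)\ge\varepsilon n$ has a 2-factor with exactly $k$ cycles.
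Espuny D\'iaz, Gir\~ao, Granet and Kronenberg \cite{EGGK} lowered the degree bound to $n^{1-\varepsilon}$ for a small $\varepsilon>0$.
We also recall an announcement by Dragani\'c and Keevash of a polylogarithmic degree bound for fixed $k$, which we have not been able to consult.
Our proofs do not rely on these results.

We solve Problem~\ref{prob:main}, and the function we obtain is a polynomial.

\begin{thm}\label{thm:main}
There is an absolute constant $c_0$ such that, for every integer $k\ge1$, every graph $G$ of order at least $c_0k^{100}$ with $\alpha(G)\le\kappa(G)$ has a 2-factor with exactly $k$ cycles.
\end{thm}

This is a consequence of the next two theorems.

\begin{thm}\label{thm:sparse}
Let $n$ be sufficiently large and let $2\le k\le n^{0.01}$.
If $G$ is a graph of order $n$ with $\alpha(G)\le\kappa(G)$ and $\alpha(G)\le n^{0.9}$, then $G$ has a 2-factor with exactly $k$ cycles.
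\end{thm}

\begin{thm}\label{thm:dense}
Let $k,K\ge2$ be integers, and let $G$ be a hamiltonian graph of order $n\ge10^8kK^9$ with $\delta(G)\ge n/K$.
Then $G$ has a 2-factor with exactly $k$ cycles.
\end{thm}

To deduce Theorem~\ref{thm:main}, let $n=|G|\ge c_0k^{100}$ with $c_0$ large.
By Theorem~\ref{thm:CE}, $G$ is hamiltonian, so we may take $k\ge2$.
If $\alpha(G)\le n^{0.9}$, then Theorem~\ref{thm:sparse} applies.
Otherwise $\delta(G)\ge\kappa(G)>n^{0.9}$, and Theorem~\ref{thm:dense} applies with $K=\lceil n^{0.1}\rceil$, because $10^8kK^9\le10^82^9n^{0.91}\le n$.

The main obstacle in Theorem~\ref{thm:sparse} is that deleting a few short cycles destroys the inequality $\alpha\le\kappa$.
We overcome it with an idea of Ota and Sanka \cite{OS} on $(K_2\cup kK_1)$-free graphs.
They take the independent set formed by the successors, on a longest cycle, of the neighbors of a vertex off the cycle.
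Their hypothesis forces other vertices to send edges to this set, and the order of the forced edges along the cycle leads to a longer cycle.
In our setting the edges are forced because the set of successors is almost a maximum independent set.
This bounds the number of components off the cycle (Lemma~\ref{lem:few}); a theorem of Kouider \cite{Kouider} has a similar flavor.
For Theorem~\ref{thm:dense}, we follow the strategy of \cite{EGGK}, in which a theorem of Thomassen is applied repeatedly to put many 4-cycles along a hamiltonian cycle.
We give a full proof because we need an explicit dependence on $k$.

The inequality $\alpha(G)\le\kappa(G)$ in Theorem~\ref{thm:main} cannot be weakened, as $K_{m,m+1}$ has no 2-factor.
Moreover, unlike the bound for Ore's condition, the bound on the order cannot be linear in $k$.
By Erd\H{o}s \cite{Erdos}, for every $\ell\ge3$ and all large $m$ there is a graph $H$ of order $m$ with girth at least $\ell$ and $\alpha(H)\le m/\ell$.
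Let $G$ be the join of $H$ and a complete graph of order $\alpha(H)$, so that $\alpha(G)=\alpha(H)\le\kappa(G)$.
In a 2-factor of $G$, at most $m/\ell$ cycles meet the complete graph and at most $m/\ell$ cycles avoid it.
Hence $G$ has no 2-factor with $k=\lfloor2m/\ell\rfloor+1$ cycles, although $|G|\ge\ell(k-1)/2$.
We have not optimized the exponent $100$, and we leave the following question.

\begin{prob}
Can the bound $c_0k^{100}$ in Theorem~\ref{thm:main} be replaced by $k^{1+o(1)}$?
\end{prob}

Section~\ref{sec:pre} collects the lemmas we need.
Theorems~\ref{thm:sparse} and~\ref{thm:dense} are proved in Sections~\ref{sec:sparse} and~\ref{sec:dense}, respectively.

\section{Preliminary}\label{sec:pre}

Every cycle $C$ is given an orientation.
The successor and the predecessor of $x\in V(C)$ are $x^+$ and $x^-$, and the same notation is used for subsets of $V(C)$.
The paths from $u$ to $v$ along and against the orientation are $u\overrightarrow{C}v$ and $u\overleftarrow{C}v$.
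We put $N_C(H)=N_G(H)\cap V(C)$.
A cycle of a graph is \emph{maximal} if its vertex set is not properly contained in that of another cycle.

The first lemma is the argument of Chv\'atal and Erd\H{o}s, in the form of \cite[Lemma 2.1]{OS}.

\begin{lem}\label{lem:succ}
Let $C$ be a maximal cycle of $G$, let $H$ be a component of $G-C$, and let $X$ be $N_C(H)^+$ or $N_C(H)^-$.
\begin{enumerate}[(i)]
\item $X$ is independent and has no neighbor in $H$. In particular, $|N_C(H)|+\alpha(H)\le\alpha(G)$.
\item Every other component of $G-C$ has at most one neighbor in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, let $X=N_C(H)^+$.
If $u,u^+\in N_C(H)$, then the edge $uu^+$ can be replaced by a path through $H$, contrary to maximality.
So $X$ has no neighbor in $H$.
Let $u,v\in N_C(H)$ be distinct, and let $P$ be a $uv$-path through $H$.
Suppose that $Q$ is an edge $u^+v^+$, or a $u^+v^+$-path through another component.
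Then $uPv\overleftarrow{C}u^+Qv^+\overrightarrow{C}u$ contradicts the maximality of $C$.
\end{proof}

The next lemma is the key to Theorem~\ref{thm:sparse}.

\begin{lem}\label{lem:few}
Let $b\ge1$ and let $C$ be a maximal cycle of $G$.
If $|N_C(H)|\ge\alpha(G)-b$ for every component $H$ of $G-C$, then $G-C$ has at most $16b$ components.
\end{lem}
\begin{proof}
Let $H_1,\dots,H_p$ be the components, and suppose that $p>16b$.
Fix $i$ and put $X=N_C(H_i)^+$.
Let $J_i$ be the set of indices $j\ne i$ such that either $H_j$ has no neighbor in $X$, or its neighbor in $X$ is adjacent to some further component.
By Lemma~\ref{lem:succ}, at most $|J_i|/2$ vertices of $X$ are adjacent to two or more components.
Delete them from $X$, and add one vertex of $H_j$ for each $j\in J_i\cup\{i\}$.
The result is an independent set of order at least $\alpha(G)-b+|J_i|/2+1$, so $|J_i|\le2(b-1)$.
Defining $J_i'$ in the same way from $N_C(H_i)^-$, we also have $|J_i'|\le2(b-1)$.

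Call an ordered pair $(i,j)$ of distinct indices \emph{good} if $j\notin J_i$ and $i\notin J_j'$.
For a good pair there is a unique $z_{ij}\in V(C)$ with $z_{ij}\in N_C(H_i)$ and $z_{ij}^+\in N_C(H_j)$.
Moreover, $H_i$ is the only component adjacent to $z_{ij}$, and $H_j$ is the only component adjacent to $z_{ij}^+$.
Thus different good pairs give different vertices $z_{ij}$.
At most $4(b-1)p$ ordered pairs are not good, and $\binom p2-4(b-1)p>p^2/4$.
By Mantel's theorem there are three indices, say $1,2,3$, all of whose six ordered pairs are good.

Let $\{i,j,l\}=\{1,2,3\}$.
If $z_{ij},z_{il},z_{jl}$ appear in this cyclic order on $C$, then for suitable paths $P_i,P_j,P_l$ through $H_i,H_j,H_l$, the cycle
\[
z_{ij}\,P_i\,z_{il}\overleftarrow{C}z_{ij}^+\,P_j\,z_{jl}\overleftarrow{C}z_{il}^+\,P_l\,z_{jl}^+\overrightarrow{C}z_{ij}
\]
contradicts the maximality of $C$.
Hence the cyclic order is $z_{ij},z_{jl},z_{il}$ for every choice of $(i,j,l)$.

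Order $V(C)$ linearly along $C$, starting from $z_{12}$.
The choices $(1,2,3)$ and $(1,3,2)$ give $z_{12}<z_{23}<z_{13}<z_{32}$.
The choice $(2,1,3)$ then gives $z_{23}<z_{21}<z_{13}$, and $(2,3,1)$ gives $z_{23}<z_{31}<z_{21}$.
Therefore $z_{12}<z_{31}<z_{32}$.
But the choice $(3,1,2)$ requires the cyclic order $z_{31},z_{12},z_{32}$, a contradiction.
\end{proof}

In Lemmas~\ref{lem:loss}--\ref{lem:large}, $G$ is a graph with $a=\alpha(G)\le\kappa(G)$, and $C$ is a cycle of $G$ with $|C|\ge a$.
By Menger's theorem, every vertex $v\notin V(C)$ has a \emph{fan} to $C$.
This is a set of $a$ paths from $v$ to $C$ that pairwise share only $v$ and meet $C$ only in their last vertices.
We always take the paths of a fan to be induced.
Note that an induced path in a graph $H$ has at most $2\alpha(H)$ vertices.

\begin{lem}\label{lem:loss}
Let $F\subset V(G)\setminus V(C)$, and suppose that $C$ is a maximal cycle of $G-F$.
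Then every component $H$ of $G-F-C$ satisfies $\alpha(H)\le|N_G(H)\cap F|$.
In particular, $H$ has a neighbor in $F$.
\end{lem}
\begin{proof}
The paths of a fan from a vertex of $H$ leave $H$ at $a$ distinct vertices of $V(C)\cup F$.
Hence $|N_C(H)|\ge a-|N_G(H)\cap F|$.
Now apply Lemma~\ref{lem:succ}~(i) in $G-F$.
\end{proof}

\begin{lem}\label{lem:add}
Let $H$ be a component of $G-C$ and let $v\in V(H)$.
Then there is a cycle consisting of all vertices of $C$ and at most $4\alpha(H)$ vertices of $H$, one of which is $v$.
\end{lem}
\begin{proof}
Let $P_1,\dots,P_a$ be a fan from $v$ to $C$, where $P_i$ ends at $x_i$.
Each $P_i$ has at most $2\alpha(H)$ vertices in $H$.
The set $\{v,x_1^+,\dots,x_a^+\}$ has $a+1$ vertices, so it spans an edge.
If $vx_i^+\in E(G)$, take $x_iP_ivx_i^+\overrightarrow{C}x_i$.
If $x_i^+x_j^+\in E(G)$, take $x_iP_ivP_jx_j\overleftarrow{C}x_i^+x_j^+\overrightarrow{C}x_i$.
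\end{proof}

\begin{lem}\label{lem:large}
Let $t\ge k\ge2$ be integers.
If $\alpha(G-C)\le t$ and $|G-C|\ge16t^4$, then $G$ has a 2-factor with exactly $k$ cycles.
\end{lem}
\begin{proof}
Call a nonempty graph $H$ \emph{large} if $|H|\ge16t^2\alpha(H)^2$.
The independence numbers of the components of $G-C$ sum to at most $t$, so some component is large.
Choose a cycle $C'$ with $V(C')\supset V(C)$ and a large component $H$ of $G-C'$ so that $j=\alpha(H)$ is as small as possible.

We show that $H$ is $4t$-connected.
Otherwise $H$ has a separating set $S$ with $|S|<4t$, and so $j\ge2$.
Applying Lemma~\ref{lem:add} to the vertices of $S$ in turn, we obtain a cycle $C''$ with $V(C')\cup S\subset V(C'')\subset V(C')\cup V(H)$ that uses fewer than $16t^2$ vertices of $H$.
Each component of $H-V(C'')$ is a component of $G-C''$ and lies in a component of $H-S$.
So its independence number is at most $j-1$, and it is not large.
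These independence numbers sum to at most $j$.
Therefore $|H|<16t^2+16t^2j(j-1)\le16t^2j^2$, a contradiction.

A triangle-free graph with independence number at most $t$ has maximum degree at most $t$, and hence order at most $t(t+1)$.
Since $|H|\ge16t^2$, we can find $k-2$ disjoint triangles in $H$.
Deleting them leaves a $t$-connected graph, which is hamiltonian by Theorem~\ref{thm:CE}.
Thus $H$ has a 2-factor with exactly $k-1$ cycles.

Let $C^*$ be a maximal cycle of $G-H$ containing $V(C')$.
No vertex of $G-H-C^*$ has a neighbor in $H$, so $C^*$ spans $G-H$ by Lemma~\ref{lem:loss}.
Adding $C^*$ to the 2-factor of $H$ finishes the proof.
\end{proof}

The last two statements are used for Theorem~\ref{thm:dense}.
The first is due to Thomassen \cite{Thomassen} and rests on the parity argument of Thomason \cite{Thomason}.

\begin{lem}[\cite{Thomassen}]\label{lem:second}
Let $C$ be a cycle, and let $A$ be a nonempty set of its vertices at pairwise distance at least three on $C$.
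Let $G_0$ be obtained from $C$ by adding, for each $x\in A^+\cup A^-$, one chord from $x$ to $A$.
Then $G_0$ has a hamiltonian cycle different from $C$ that contains all edges of $C-A$.
\end{lem}
\begin{proof}
The graph $G_0-A=C-A$ consists of $|A|$ paths, so every hamiltonian cycle of $G_0$ contains these paths.
Fix $v\in A$ and consider the hamiltonian paths of $G_0$ that begin with $v,v^+$.
Deleting $A$ from such a path leaves at most $|A|$ paths, and fewer if it ends in $A$.
Hence its last vertex $w$ lies in $A^+\cup A^-$ and has degree three.

Join two such hamiltonian paths if one is obtained from the other by adding an edge at its last vertex and deleting another edge.
In this auxiliary graph, a path has degree one if $wv\in E(G_0)$ and degree two otherwise.
The cycle $C$ gives one path of degree one.
So there is another, and it closes to a second hamiltonian cycle.
\end{proof}

\begin{thm}[\cite{CP}]\label{thm:CP}
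Among more than $2km$ pairs from $\{1,\dots,m\}$, there are $k+1$ pairs $\{i_h,j_h\}$ with $i_1<\dots<i_{k+1}<j_1<\dots<j_{k+1}$.
\end{thm}

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

Put $a=\alpha(G)$.
The statement is clear for complete graphs, so let $a\ge2$.
Define
\[
b=440,\qquad g=k-1+320b^2,\qquad r=22g,\qquad t=16b^2+r,\qquad s=16t^4 .
\]
Then $g,r,t=O(n^{0.01})$ and $s=O(n^{0.04})$, with absolute implied constants.

Since $\delta(G)\ge a$, there is a cycle of length at least $a$.
Let $C_0$ be a shortest one.
Then $|C_0|\le3a$.
Indeed, otherwise $2a+1$ consecutive vertices of $C_0$ span a chord, which gives a shorter cycle of length at least $a$.

\begin{cla}\label{cla:short}
$G-C_0$ contains a family $\mathcal Z$ of at least $n/50$ disjoint cycles, each of length at most $22$.
\end{cla}
\begin{proof}
An induced subgraph of order at least $n/2$ has chromatic number at least $n/(2a)\ge n^{0.1}/2$.
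So it has a subgraph of minimum degree at least $n^{0.1}/2-1$.
If this subgraph had girth at least $23$, its order would be at least $(n^{0.1}/2-2)^{11}>n$.
Hence we can remove cycles of length at most $22$ from $G-C_0$ until fewer than $n/2$ vertices remain.
This gives at least $(n/2-3a)/22\ge n/50$ cycles.
\end{proof}

For each $v\notin V(C_0)$, fix a fan from $v$ to $C_0$.
Let $R_1(v)$ consist of the vertices at distance at most $2r$ from $v$ along the paths of this fan, including $v$ itself.
If $\deg_G(v)\le a+s$, let
\[
R_2(v)=\bigcup\bigl\{N_G(w) : w\in N_G(v)\cup\{v\},\ |N_G(w)\setminus N_G(v)|\le s\bigr\},
\]
and otherwise let $R_2(v)=\emptyset$.
Put $R(v)=R_1(v)\cup R_2(v)$.
Then
\begin{equation}\label{eq:R}
|R(v)|\le 2ra+1+(a+s)(s+1)=O(n^{0.94}).
\end{equation}

\begin{cla}\label{cla:choose}
There are distinct cycles $Z_1,\dots,Z_g\in\mathcal Z$ with the following properties.
\begin{enumerate}[(i)]
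\item For each $v\notin V(C_0)$, the set $R(v)$ meets at most $20$ of them.
\item If $i\ne j$ and $z\in V(Z_i)$, then $R(z)\cap V(Z_j)=\emptyset$.
\end{enumerate}
\end{cla}
\begin{proof}
Choose $Z_1,\dots,Z_g$ from $\mathcal Z$ independently and uniformly at random.
By (\ref{eq:R}) and Claim~\ref{cla:short}, there is $p=O(n^{-0.06})$ such that a given $Z_j$ meets a given $R(v)$ with probability at most $p$.
So (i) fails with probability at most $n(gp)^{21}=O(n^{-0.05})$, and (ii) fails with probability at most $22g^2p=O(n^{-0.04})$.
Hence some choice satisfies both.
Since $z\in R(z)$, property (ii) makes the cycles distinct.
\end{proof}

Let $F=V(Z_1)\cup\dots\cup V(Z_g)$, so that $|F|\le r$.
The next claim sharpens Lemma~\ref{lem:loss}.

\begin{cla}\label{cla:fan}
Let $F^*\subset F$, and let $C$ be a maximal cycle of $G-F^*$ containing $V(C_0)$.
If $H$ is a component of $G-F^*-C$ and $v\in V(H)$, then
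\[
|N_C(H)|\ge a-|R(v)\cap F^*|\qquad\text{and}\qquad\alpha(H)\le|R(v)\cap F^*|.
\]
\end{cla}
\begin{proof}
By Lemma~\ref{lem:loss}, $\alpha(H)\le r$.
The paths of the fan from $v$ are induced and end on $C_0$.
So the first vertex outside $H$ on each of them lies in $R_1(v)$.
These $a$ vertices are distinct and belong to $N_C(H)\cup F^*$, which proves the first inequality.
The second follows from Lemma~\ref{lem:succ}~(i) applied in $G-F^*$.
\end{proof}

Now let $C$ be a maximal cycle of $G-F$ containing $V(C_0)$.
By Claim~\ref{cla:choose}~(i), we have $|R(v)\cap F|\le20\cdot22=b$ for all $v\notin V(C_0)$.
Hence Claim~\ref{cla:fan} shows that every component $H$ of $G-F-C$ satisfies $|N_C(H)|\ge a-b$ and $\alpha(H)\le b$.
By Lemma~\ref{lem:few} applied in $G-F$, there are at most $16b$ such components.
It follows that $\alpha(G-C)\le16b^2+r=t$.
If $|G-C|\ge s$, then Lemma~\ref{lem:large} gives the required 2-factor.
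So we assume that $|G-C|<s$.

\begin{cla}\label{cla:touch}
At most $320b^2$ of the cycles $Z_1,\dots,Z_g$ have a neighbor in $G-F-C$.
\end{cla}
\begin{proof}
Let $H$ be a component of $G-F-C$.
By Lemma~\ref{lem:succ}~(i), $|N_C(H)|\le a$, and therefore $|V(H)\cup N_G(H)|\le a+s$.
As $\delta(G)\ge a$, any $v,w\in V(H)$ satisfy
\[
\deg_G(v)\le a+s\qquad\text{and}\qquad|N_G(w)\setminus N_G(v)|\le s .
\]
Let $I$ be a maximal independent set of $H$, so that $|I|\le b$.
Every $w\in V(H)$ is equal or adjacent to some $v\in I$, and then $N_G(w)\subset R_2(v)$.
Thus $N_G(H)\subset\bigcup_{v\in I}R(v)$, and this set meets at most $20b$ of the cycles by Claim~\ref{cla:choose}~(i).
Summing over the at most $16b$ components proves the claim.
\end{proof}

By the choice of $g$, we may assume that none of $Z_1,\dots,Z_{k-1}$ has a neighbor in $G-F-C$.
Let $F'$ be the union of their vertex sets, and let $C'$ be a maximal cycle of $G-F'$ containing $V(C)$.

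Suppose that $G-F'-C'$ has a component $H$.
If $H$ contains a vertex $z\in F$, then $R(z)\cap F'=\emptyset$ by Claim~\ref{cla:choose}~(ii).
Claim~\ref{cla:fan} then gives $\alpha(H)\le0$, which is impossible.
So $H$ is a subgraph of $G-F-C$.
But then $H$ has no neighbor in $F'$, contrary to Lemma~\ref{lem:loss}.

Hence $C',Z_1,\dots,Z_{k-1}$ form a 2-factor of $G$ with exactly $k$ cycles, and Theorem~\ref{thm:sparse} is proved. \qed

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

Define
\[
\beta=\frac1{2K^2},\qquad\gamma=\frac{\beta}{100K},\qquad q=\frac{20k}{\beta},\qquad m_0=\frac{2q}{\beta\gamma}=32000kK^7 .
\]
Then $q$ is an integer, and $2m_0\le\beta n/100$.
Two vertices are \emph{similar} if they have at least $\beta n$ common neighbors.
In particular, each vertex is similar to itself.

\begin{cla}\label{cla:similar}
The following statements hold.
\begin{enumerate}[(i)]
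\item Among any $2K$ vertices, two are similar.
\item Let $T$ be a nonempty set of vertices similar to $x$.
Then at least $\beta n/2$ neighbors of $x$ have at least $\beta|T|/2$ neighbors in $T$.
\end{enumerate}
\end{cla}
\begin{proof}
If (i) fails, the neighborhoods of the $2K$ vertices cover at least $2n-\binom{2K}{2}\beta n>n$ vertices, which is impossible.
For (ii), there are at least $\beta n|T|$ pairs $(y,w)$ with $w\in T$ and $y\in N_G(x)\cap N_G(w)$.
The vertices $y$ with fewer than $\beta|T|/2$ neighbors in $T$ account for at most $\beta n|T|/2$ of these pairs.
Every other $y$ accounts for at most $|T|$ of them.
\end{proof}

A \emph{marking} is a sequence $x_1y_1,\dots,x_my_m$ of pairwise disjoint edges, with their ends labeled as written, that lie on a common hamiltonian cycle.
Two of its edges $x_iy_i$ and $x_jy_j$ are \emph{linked} if $x_iy_j,x_jy_i\in E(G)$.
Given a marking and a vertex $x$, let
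\[
I(x)=\{i : xy_i\in E(G)\text{ and }x\text{ is similar to }x_i\}.
\]
We call $x$ \emph{saturated} if $|I(x)|\ge q$, and we put $\Phi=\sum_{x\in V(G)}\min\{|I(x)|,q\}$.

\begin{cla}\label{cla:extend}
Every marking with $m<2m_0$ edges can be extended by one edge so that either the new edge is linked to at least $10k$ earlier edges, or $\Phi$ increases by at least $\beta\gamma n/2$.
\end{cla}
\begin{proof}
Let $C$ be a hamiltonian cycle containing the marking.
Call a vertex \emph{exceptional} if it is unsaturated and is similar to fewer than $\gamma n$ unsaturated vertices.
A maximal set of pairwise nonsimilar exceptional vertices has fewer than $2K$ members, by Claim~\ref{cla:similar}~(i).
Hence there are at most $2K\gamma n=\beta n/50$ exceptional vertices.

For a nonexceptional vertex $x$, define a set $T(x)$ as follows.
If $x$ is saturated, let $T(x)=\{x_i:i\in I(x)\}$.
Otherwise, let $T(x)$ be the set of unsaturated vertices similar to $x$.
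Let $Y(x)$ be the set of neighbors of $x$ having at least $\beta|T(x)|/2$ neighbors in $T(x)$.
By Claim~\ref{cla:similar}~(ii), $|Y(x)|\ge\beta n/2$.

Let $B$ be the set of vertices at distance at most one on $C$ from an exceptional vertex or from an end of a marked edge.
Then $|B|\le3\beta n/50+4m\le\beta n/10$.
We construct a set $A\subset V(G)\setminus B$ greedily, starting from $A=\emptyset$.
A nonexceptional vertex $x$ is \emph{served} if $A$ meets $Y(x)\setminus\{x^+,x^-\}$.
A vertex is \emph{available} if it is outside $B$ and at distance at least three on $C$ from every vertex of $A$.

As long as $5|A|+2\le3\beta n/20$, each unserved $x$ has at least $\beta n/4$ available vertices in $Y(x)\setminus\{x^+,x^-\}$.
So some available vertex serves at least a fraction $\beta/4$ of the unserved vertices, and we add it to $A$.
After at most $8K^2\ln n+1$ steps, every nonexceptional vertex is served.
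The required inequality holds throughout, since $n\ge10^8K^9$ implies $n\ge600K^4\ln n$.

No vertex of $A\cup A^+\cup A^-$ is exceptional or is an end of a marked edge.
For each $x\in A^+\cup A^-$, choose a chord of $C$ from $x$ to $A\cap Y(x)$.
By Lemma~\ref{lem:second}, some hamiltonian cycle contains all marked edges together with one of these chords, say $xy$ with $y\in Y(x)$.
Append $x_{m+1}=x$ and $y_{m+1}=y$ to the marking.

If $x$ was saturated, then $y$ is adjacent to $x_i$ for at least $\beta q/2=10k$ indices $i\in I(x)$.
The new edge is linked to each of the corresponding edges $x_iy_i$.
If $x$ was unsaturated, then at least $\beta\gamma n/2$ unsaturated vertices $x'$ are similar to $x$ and adjacent to $y$.
For each of them, $m+1$ is added to $I(x')$, so $\Phi$ increases as claimed.
\end{proof}

Starting from the empty marking, apply Claim~\ref{cla:extend} until there are $m=2m_0$ edges.
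Since $\Phi$ never decreases and $\Phi\le qn$, the second alternative occurs at most $m_0$ times.
Hence the final marking has at least $10km_0=5km$ linked pairs.

Let $C$ be a hamiltonian cycle containing this marking.
Rename the marked edges $v_1v_1^+,\dots,v_mv_m^+$ in their order along $C$.
Each linked pair $\{i,j\}$ is of at least one of two types:
\[
\text{(P)}\quad v_iv_j^+,\ v_i^+v_j\in E(G);\qquad\qquad\text{(X)}\quad v_iv_j,\ v_i^+v_j^+\in E(G).
\]
To \emph{switch} such a pair is to replace $v_iv_i^+$ and $v_jv_j^+$ by the two displayed edges.
One of the two types occurs for more than $2km$ pairs.

Suppose first that this is type (P).
The sum $i+j$ takes fewer than $2m$ values, so $k+1$ of these pairs have the same sum.
They can be written as $\{i_h,j_h\}$ with $i_1<\dots<i_{k+1}<j_{k+1}<\dots<j_1$.
Switch the pairs with $2\le h\le k$.
The paths $v_{j_2}^+\overrightarrow{C}v_{i_2}$ and $v_{i_k}^+\overrightarrow{C}v_{j_k}$ each contain two marked edges, and each closes to a cycle.
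For $2\le h<k$, the paths $v_{i_h}^+\overrightarrow{C}v_{i_{h+1}}$ and $v_{j_{h+1}}^+\overrightarrow{C}v_{j_h}$ together form one cycle.
This gives a 2-factor with exactly $k$ cycles.

Suppose next that it is type (X).
By Theorem~\ref{thm:CP}, there are $k$ such pairs $\{i_h,j_h\}$ with $i_1<\dots<i_k<j_1<\dots<j_k$.
Switch all of them.
For $1\le h<k$, the paths $v_{i_h}^+\overrightarrow{C}v_{i_{h+1}}$ and $v_{j_h}^+\overrightarrow{C}v_{j_{h+1}}$ together form one cycle.
The two remaining paths $v_{i_k}^+\overrightarrow{C}v_{j_1}$ and $v_{j_k}^+\overrightarrow{C}v_{i_1}$ form one more.
Again we obtain a 2-factor with exactly $k$ cycles.

In both cases every path listed has at least two vertices, because the marked edges are disjoint.
So none of the cycles degenerates, and Theorem~\ref{thm:dense} is proved. \qed

\end{document}
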